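\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nobreak\smallskip}

\begin{document}
\title[Homogenization and harmonic measures: the sharp condition]
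{Periodic homogenization and harmonic measures:\\ the sharp condition on the periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an elliptic operator in $\R^{N+1}_+$ whose coefficients are periodic on each
Whitney cube $W$, with relative period $\e_W$. David, Gloria, Qi and Mayboroda proved that
it inherits the $A_\infty$ property from its homogenized operator when $\e_W$ decays like a
large power of the distance to the boundary. We find the necessary and sufficient condition on
the periods, for $N\ge2$ and every ellipticity ratio $\lambda$ of the homogenized matrix.
If $\lambda>3-2\sqrt2$, it is a Carleson condition on $\e_W^2$, and this also holds for $N=1$.
If $\lambda<3-2\sqrt2$, the square is not sufficient, and the correct exponent is
$\frac{16}\pi\arctan\sqrt\lambda$. A logarithm appears at the threshold.
\end{abstract}

\maketitle

\section{Introduction}

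\subsection{History and motivation}

Let $d=N+1\ge2$ and $\Omega=\R^{d}_+$, with points $X=(x,t)$. We study the elliptic measure of
$-\nabla\cdot A\nabla$ in $\Omega$. All coefficient fields below are real, symmetric, bounded
and uniformly elliptic. We write $\Delta_R(x)=x+(-\frac R2,\frac R2)^N$ and
$T_R(x)=\Delta_R(x)\times(0,R)$.

\begin{definition}
The field $A$ \emph{satisfies the Carleson estimate} if there is $C$ such that, for all
$f\in H^{1/2}\cap L^\infty(\R^N)$, the weak solution of $-\nabla\cdot A\nabla u=0$ with trace
$f$ obeys
\begin{equation}\label{CME}
\int_{T_R(x)}t|\nabla u|^2\le C\|f\|_{L^\infty}^2R^N\qquad\text{for all }x\in\R^N,\ R>0 .
\end{equation}
\end{definition}

This is a quantitative form of the absolute continuity of elliptic measure, and it can fail
\cite{CFK,MM}. It holds for $t$-independent coefficients \cite{JK}. It also holds under the
Dahlberg--Kenig--Pipher (DKP) condition that $(\osc_{B(X,t/2)}A)^2\,dX/t$ be a Carleson measure
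\cite{KP,DPP}, and it is stable under perturbations whose pointwise size satisfies a square
Carleson condition \cite{FKP}; see \cite{FP} for extensions. For coefficients with a single
period, homogenization gives boundary estimates at scales above the period \cite{KS,SZ}.

David, Gloria, Qi and Mayboroda \cite{DGQM} discovered that homogenization can also produce
\eqref{CME} at small scales. Their coefficients are periodic on each Whitney cube and may have
oscillation of order one on all of them. Their theorem requires the ratio of the period to the
size of the cube to decay like a power of $t$, and this power depends on the Meyers exponent.
Our purpose is to determine exactly which families of periods are admissible.

For $k\in\Z$ and $j\in\Z^N$, the Whitney cubes of generation $k$ are, as in \cite{DGQM},
\[
W_{kj}=\bigl(2^kj+[-2^{k-1},2^{k-1})^N\bigr)\times[2^k,2^{k+1}).
\]
We denote by $\ell_W$, $X_W$ and $I_W$ the side, the center and the projection on $\R^N$ of
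such a cube $W$. A family of numbers $a_W\ge0$ is \emph{Carleson for a measure} $\nu$ if
$\sum_{W\subset T_R(x)}a_W\nu(I_W)\le C\nu(\Delta_R(x))$ for all $x,R$. If $\nu$ is Lebesgue
measure, we just call it \emph{Carleson}. We shall use the following known facts, where
$\omega^X$ is the elliptic measure with pole $X$.

\begin{proposition}\label{p.known}\leavevmode
\begin{itemize}
\item[(a)] \cite{CFMS,Kenig,BTZ} Up to a factor, there is a unique positive solution $G$ in
$\Omega$ that vanishes on $\partial\Omega$, the Green function with pole at infinity. The formula
$\int\varphi\,d\omega=-\int_\Omega A\nabla G\cdot\nabla\varphi$, $\varphi\in C_c^\infty(\R^d)$,
defines a doubling measure $\omega$ on $\R^N$, and $\omega(I_W)\sim\ell_W^{N-1}G(X_W)$. The
quotient of two positive solutions that vanish on a flat piece of the boundary extends there as a
positive continuous function.
\item[(b)] \cite{DKP,KKPT} $A$ satisfies the Carleson estimate if and only if $\omega$ belongs to
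the Muckenhoupt class $A_\infty$.
\item[(c)] If $\nu\in A_\infty$, a family is Carleson for $\nu$ if and only if it is Carleson.
\item[(d)] \cite{Buckley} If $\nu\in A_\infty$, and $J_Q,J_Q'$ are two children of each dyadic
cube $Q$, then $\sum_{Q\subset Q_0}\log^2\bigl(\nu(J_Q)/\nu(J_Q')\bigr)|Q|\le C|Q_0|$ for all
dyadic $Q_0$.
\end{itemize}
\end{proposition}

Item (c) is a standard consequence of the John--Nirenberg lemma. By doubling, one may index the
family by dyadic cubes. It is then Carleson for $\nu$ exactly when the relative $\nu$-measure in
$Q_0$ of $\{\sum_{Q\subset Q_0}a_Q\one_Q>s\}$ tends to $0$ as $s\to\infty$, uniformly in $Q_0$.
This property is the same for $\nu$ and for Lebesgue measure.

\subsection{Periodic homogenization}

Let $A$ be $\Z^d$-periodic. Its correctors $\phi^i$ are the periodic mean-zero solutions of
$\nabla\cdot A(e_i+\nabla\phi^i)=0$, and its homogenized matrix is defined by
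$\bar Ae_i=\int_{[0,1]^d}A(e_i+\nabla\phi^i)$. There are periodic skew-symmetric fields
$\sigma^i$ with $\nabla\cdot\sigma^i=A(e_i+\nabla\phi^i)-\bar Ae_i$, and
\begin{equation}\label{e.corr}
\|\nabla\phi^i\|_{L^2([0,1]^d)}+\|\phi^i\|_{L^\infty}+\|\sigma^i\|_{L^\infty}\le C,
\end{equation}
where $C$ depends only on dimension and ellipticity \cite{JKO,Shen}. Let $p>0$, let $\chi$ be a
Lipschitz cut-off, and let $v$ be smooth near its support. With $A,\phi^i,\sigma^i$ evaluated at
$X/p$, and summation over $i$, the product rule gives
\begin{multline}\label{e.2s}
A\nabla(v+p\chi\phi^i\partial_iv)-\bar A\nabla v\\
=(1-\chi)(A-\bar A)\nabla v+p(A\phi^i-\sigma^i)\nabla(\chi\partial_iv)
+p\nabla\cdot(\sigma^i\chi\partial_iv).
\end{multline}
The last term is divergence free. This is the localized expansion used in \cite{DGQM}.

The size of the other two terms depends on the regularity of the homogenized problem.
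Homogenization across interfaces is studied in \cite{JR,Zhuge}, and near corners of the domain in
\cite{JRS}. Senik \cite{Senik} recently obtained error estimates for piecewise periodic media,
with the usual doubling of the rate by duality, under a regularity hypothesis on the homogenized
problem. Here we shall need the optimal regularity at the edges where Whitney cubes meet.

\subsection{Main result: the admissible periods}

For each Whitney cube $W$ of negative generation, choose $\e_W\in(0,1]$ and a $\Z^d$-periodic
field $A_W$, with ellipticity constants independent of $W$. Let $\bar A_W$ be its homogenized
matrix, and let $A_{\rm top}$ be a constant matrix. Set
\begin{equation}\label{e.A}
A=A_{\rm top}\one_{t\ge1}+\sum_WA_W\bigl(\tfrac{\cdot}{\ell_W\e_W}\bigr)\one_W,
\qquad
\bar A=A_{\rm top}\one_{t\ge1}+\sum_W\bar A_W\one_W .
\end{equation}
We put $\e_W=0$ for the remaining cubes. Theorem~2 of \cite{DGQM} states that the Carleson estimate
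passes from $\bar A$ to $A$ if $\e_{W_{kj}}\lesssim2^{k(3p-1)/(2p-2)}$, where $2p>2$ is the Meyers
exponent. Corollary~1 there relaxes the bound to $2^{3k/2}$ if $\bar A$ depends only on $t$, and
to $2^k$ if $\bar A$ is constant.

For $0<\lambda\le1$, define
\[
\gamma=\frac4\pi\arctan\sqrt\lambda,\qquad\lambda_*=3-2\sqrt2,\qquad
\Phi_\lambda(\e)=\begin{cases}
\e&\text{if }\lambda>\lambda_*,\\
\e\log(e/\e)&\text{if }\lambda=\lambda_*,\\
\e^{2\gamma}&\text{if }\lambda<\lambda_*,
\end{cases}
\]
with $\Phi_\lambda(0)=0$. The three cases correspond to $\gamma>\frac12$, $\gamma=\frac12$ and
$\gamma<\frac12$.

\begin{theorem}\label{t.main}
Let $0<\lambda\le1$, and consider the condition
\begin{equation}\label{e.cond}
\sup_{x\in\R^N,\,R>0}R^{-N}\sum_{W\subset T_R(x)}\Phi_\lambda(\e_W)^2\,\ell_W^N<\infty .
\end{equation}
\begin{itemize}
\item[(i)] Let $N\ge1$, and let $A,\bar A$ be given by \eqref{e.A}, with
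$\lambda\Id\le\bar A\le\Id$. If \eqref{e.cond} holds and $\bar A$ satisfies the Carleson
estimate, then so does $A$.
\item[(ii)] Assume that $N\ge2$ or that $\lambda>\lambda_*$. Let $(\e_W)$ be any family for which
\eqref{e.cond} fails, and let $\tau>0$. Then there are smooth periodic fields $A_W$ and a matrix
$A_{\rm top}$ such that $\lambda\Id\le\bar A\le\Id$, $|A-\bar A|\le\tau$, and $\bar A$ satisfies the
Carleson estimate, while $A$ does not.
\end{itemize}
\end{theorem}

\begin{remark}
Put $q(\lambda)=\min\{2,\frac{16}\pi\arctan\sqrt\lambda\}$.
\begin{itemize}
\item The family $\e_{W_{kj}}=|k|^{-a}$ satisfies \eqref{e.cond} exactly when $a>1/q(\lambda)$. The
power of $t$ in \cite{DGQM} is therefore replaced by a negative power of $\log(1/t)$. Condition
\eqref{e.cond} also allows $\e_W=1$ on any Carleson collection of cubes.
\item Only the ellipticity ratio of $\bar A$ enters \eqref{e.cond}. The assumption
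$\lambda\Id\le A\le\Id$ of \cite{DGQM} implies ours. For $\lambda<1$ and $N\ge2$, the exponent
$q(\lambda)$ is optimal in that smaller class too: apply (ii) with some $\lambda'>\lambda$ close to
$\lambda$ and with $\tau$ small, and divide $A$ by $1+\tau$.
\item One case is left open. If $N=1$ and $\lambda\le\lambda_*$, then \eqref{e.cond} is sufficient
and the Carleson condition on $\e_W^2$ is necessary. We close this gap only for scalar $\bar A$, in
Corollary~\ref{c.main}.
\end{itemize}
\end{remark}

The function $\Phi_\lambda$ measures the energy that a solution of the homogenized equation can
have within distance $\e$ of the boundary of a unit Whitney cube. A face contributes $\e$, and an
edge can contribute $\e^{2\gamma}$. The number $\gamma$ is the exponent of Piccinini and Spagnolo
for scalar planar equations \cite{PS}, attained by the checkerboard \cite{Kellogg,Petzoldt}. For
general anisotropic coefficients the optimal exponent drops to $\sqrt\lambda$ \cite{PS}. We show
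that it does not drop when the coefficients are constant on quadrants. For (ii), the main
difficulty is to make the Green function of $\bar A$ singular along a non-Carleson family of edges
while keeping its elliptic measure in $A_\infty$. We achieve this by solving a control problem on
the Whitney cubes.

Additional structure of $\bar A$ can remove the effect of the edges.

\begin{corollary}\label{c.main}
Let $A,\bar A$ be given by \eqref{e.A}, with any ellipticity constants, and let $\bar A$ satisfy the
Carleson estimate. Assume that $\bar A$ depends only on $t$, or that it satisfies the DKP
condition, or that $N=1$ and $\bar A$ is scalar. If $(\e_W^2)$ is Carleson, then $A$ satisfies the
Carleson estimate. For every other family $(\e_W)$ there is a counterexample with $\bar A=\Id$.
\end{corollary}

\section{Proof of Theorem~\ref{t.main}: sufficiency}\label{s.suff}

We write $\Phi=\Phi_\lambda$. Implicit constants depend on $N$, $\lambda$ and the ellipticity of
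$A$. We denote by $\bar G,\bar\omega$ the objects of Proposition~\ref{p.known} for $\bar A$. The
plan is to modify $\bar G$ into an approximate solution for $A$, and to use it in place of the
weight $t$.

The \emph{normalized coordinates} of $W=W_{kj}$ are $2^{-k}X-(j,0)$. In them,
$W=[-\frac12,\frac12)^N\times[1,2)$. Let $W^r$ be the set of points at $\ell^\infty$-distance less
than $r\ell_W$ from $W$. In normalized coordinates, the Whitney cubes that meet $W^{1/2}$ are
unions of cubes of the grid $\frac14\Z^d$, which we call \emph{cells}. Let
$\rho_1\le\rho_2\le\rho_3$ be the three smallest of the numbers
$\operatorname{dist}(X_i,\frac14\Z)$, with $\rho_3=\frac18$ if $d=2$.

\step1{Four anisotropic quadrants.}

We adapt the method of \cite{PS}, based on a weighted Wirtinger inequality (see also
\cite{Ricciardi}), replacing circles by curves made of four spiral arcs. Let $\mathbb D_r$ be the
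disc of radius $r$ centered at $0$.

\begin{lemma}\label{l.plane}
Let $B$ be a $2\times2$ field, constant on each quadrant, with $\lambda\Id\le B\le\Id$. There is
$\mu\in[\gamma,1]$ such that every solution of $\nabla\cdot B\nabla v=0$ in $\mathbb D_R$ satisfies
\begin{equation}\label{e.decay}
\int_{\mathbb D_r}|\nabla v|^2\lesssim\Bigl(\frac rR\Bigr)^{2\mu}\int_{\mathbb D_R}|\nabla v|^2,
\qquad0<r<R .
\end{equation}
If one of the four matrices has both eigenvalues in $(\lambda,1)$, one can take $\mu>\gamma$.
\end{lemma}

\begin{proof}
Divide $B$ by $\sqrt\lambda$. Fix a quadrant, spanned by unit vectors $f,f^\perp$, and write the
eigenvalues of $B$ there as $a\nu$ and $a/\nu$, with $\nu\ge1$. Then
$\sqrt\lambda\,\nu\le\min(a,1/a)$. Composing $B^{-1/2}$ with a direct similarity gives a linear map
$\Lambda:\R^2\to\mathbb C$ with $\Lambda f=1$ and $\Lambda f^\perp=e^{L+i\theta}$, $0<\theta<\pi$.
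Put $l=\theta+L^2/\theta$. We claim that
\begin{equation}\label{e.length}
\gamma l\le2\arctan(\sqrt\lambda\,\nu)\le2\arctan\min(a,1/a).
\end{equation}
The singular values of $\Lambda$ have ratio $\nu$. Computing
$\operatorname{tr}(\Lambda^T\Lambda)/(2\det\Lambda)$ in two ways, we find
\[
\frac{\cosh L}{\sin\theta}=\frac{\nu+1/\nu}2=\frac1{\sin\theta_0},\qquad\theta_0:=2\arctan(1/\nu).
\]
Let $\theta'=\min(\theta,\pi-\theta)$. Convexity of $\arcsin$ gives $\theta_0\le\theta'/\cosh L$, so
\[
\theta_0l\le\frac{\theta\theta'+L^2}{\cosh L}\le\frac{\pi^2/4+L^2}{1+L^2/2}\le\frac{\pi^2}4 .
\]
The function $y\mapsto\log\arctan e^y$ is concave, since its derivative is $\sin(2\psi)/(2\psi)$
with $\psi=\arctan e^y$. As $1\le\nu\le1/\sqrt\lambda$, this yields
$\frac\pi4\arctan\sqrt\lambda\le\arctan(\sqrt\lambda\,\nu)\arctan(1/\nu)$. The last two inequalities
prove \eqref{e.length}.

Parametrize the quadrant by $\Lambda x=\exp(\varrho+(L+i\theta)s/l)$, with $\varrho\in\R$ and
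$0\le s\le l$. The values $s=0$ and $s=l$ give $e^\varrho f$ and $e^\varrho f^\perp$. The four
parametrizations thus glue to coordinates $(\varrho,s)\in\R\times\mathbb T$ on
$\R^2\setminus\{0\}$, where $\mathbb T$ is a circle made of four arcs, and $|x|\sim e^\varrho$. We
regard $a$ as a function on $\mathbb T$.

Define $\tilde v$ by $\nabla\tilde v=(B\nabla v)^\perp$. In each quadrant, $av+i\tilde v$ is
holomorphic in $\varrho+(L+i\theta)s/l$. The area element of this variable is
$(\theta/l)\,d\varrho\,ds$, and $|(L+i\theta)/l|^2=\theta/l$. Let $\mathcal E(\varrho)$ be the
integral of $B\nabla v\cdot\nabla v$ inside the curve $\{\varrho\}\times\mathbb T$. The preceding
observation and Stokes' formula give, for almost every $\varrho$,
\[
\mathcal E'=\int_{\mathbb T}\bigl(a(\partial_sv)^2+a^{-1}(\partial_s\tilde v)^2\bigr)ds,
\qquad\mathcal E=\int_{\mathbb T}v\,\partial_s\tilde v\,ds .
\]
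Let $\mu^2$ be the first positive eigenvalue of $-(a\psi')'=\mu^2a\psi$ on $\mathbb T$. Subtracting
from $v$ its $a$-weighted mean and using Cauchy--Schwarz, we get
$2\mu\mathcal E\le\mathcal E'$. This proves \eqref{e.decay} with exponent $\min(\mu,1)$.

It remains to bound $\mu$. For an eigenfunction $\psi$, the nonvanishing vector
$Y=(\psi,-a\psi'/\mu)$ turns strictly counterclockwise. Being periodic, it turns by at least $2\pi$
along $\mathbb T$. On one arc,
\[
Y(s)=\begin{pmatrix}\cos\mu s&-a^{-1}\sin\mu s\\a\sin\mu s&\cos\mu s\end{pmatrix}Y(0).
\]
Hence $Y(s)\cdot Y(0)\ge(\cos\mu s-\frac12|a-a^{-1}|\sin\mu s)|Y(0)|^2>0$ as long as
$\mu s<2\arctan\min(a,1/a)$. If $\mu<\gamma$, then by \eqref{e.length} $Y$ turns by less than $\pi/2$
on each arc, a contradiction. Under the additional assumption, the second inequality of
\eqref{e.length} is strict on one arc, which also excludes $\mu=\gamma$.
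\end{proof}

\step2{Pointwise bounds for the homogenized equation.}

We work in the normalized coordinates of a cube $W$. Fix a De Giorgi exponent
$\alpha\in(0,\min(\gamma,\frac12)]$ for the ellipticity ratio $\lambda$, and set
\[
\beta=\min\bigl(\gamma,\tfrac{1+\alpha}2\bigr),\qquad
m=\rho_2^{\beta-1}\rho_3^{\alpha-\beta},\qquad
\theta_p=\one_{\{\rho_1<4p\}}+\frac p{p+\rho_2}.
\]
Note that $1\le m\le\rho_2^{\alpha-1}$ and $1+2\alpha-2\beta\ge\alpha$. Integrating in $\rho_1$ and
$\rho_3$, we obtain for $0<p\le2$ and $0<r\le1$
\begin{equation}\label{e.layer}
\int_{W^{1/4}\cap\{\rho_3<r\}}m^2\theta_p
\lesssim r^\alpha\int_0^1\min(p,s)\,s^{2\beta-2}\,ds\lesssim r^\alpha\Phi(p).
\end{equation}
For $r=1$ the domain of integration is all of $W^{1/4}$.

\begin{lemma}\label{l.point}
There is $n=n(d)$ with the following property. If $-\nabla\cdot\bar A\nabla v=g$ in $W^{1/2}$ and
$\|v\|_{L^2(W^{1/2})}+\|g\|_{C^n}\lesssim1$, then inside each cell of $W^{1/4}$,
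\[
|\nabla^iv|\lesssim\rho_2^{1-i}m,\qquad i=1,2,3 .
\]
\end{lemma}

\begin{proof}
Fix $X$ and evaluate $\rho_i,m$ at $X$. We first show that
\begin{equation}\label{e.osc}
\osc_{B(X,\rho_2)}v\lesssim\rho_3^\alpha(\rho_2/\rho_3)^\beta=\rho_2m .
\end{equation}
De Giorgi's theorem gives $\osc_{B(X,\rho_3)}v\lesssim\rho_3^\alpha$, so we may assume that
$r=\rho_2/\rho_3$ is small. Rescale $B(X,\rho_3)$ to the unit ball, subtract a constant from $v$,
and divide by $\rho_3^\alpha$. In this ball the coefficients depend on two variables $X'$ only.
They are constant on four quadrants, whose vertex is within $2r$ of the center. Discs in the
variables $X'$ will be centered at that vertex.

We may differentiate the equation in the other variables $X''$. The inequalities of Caccioppoli
and De Giorgi bound any fixed number of these derivatives in $H^1\cap L^\infty(B_{3/4})$, if $n$ is
large. By Sobolev's embedding in $X''$, on each slice with $|X''|<\frac14$ the function $v$ is
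bounded in $H^1(\mathbb D_{1/2})$ and solves
\[
-\nabla'\cdot B\nabla'v=\nabla'\cdot H+h,\qquad\|H\|_{L^\infty}+\|h\|_{L^2}\lesssim1 .
\]
Here $B$ is the $2\times2$ block of $\bar A$ in the variables $X'$. Let $v_j$ be the $B$-harmonic
replacement of $v$ in $\mathbb D_{2^{-j}}$. The energy estimate gives
$\|\nabla'(v-v_j)\|_{L^2(\mathbb D_{2^{-j}})}\lesssim2^{-j}$. Apply Lemma~\ref{l.plane} to $v_1$ and
to each $v_{j+1}-v_j$. Since $\beta\le\gamma$ and $\beta<1$, we get
\[
\|\nabla'v\|_{L^2(\mathbb D_{2^{-J}})}\lesssim\sum_{j=1}^J2^{-j}2^{-\beta(J-j)}\lesssim2^{-\beta J}.
\]
As $\nabla''v$ is bounded, $\int_{B_{2r}}|\nabla v|^2\lesssim r^{d-2+2\beta}$. Poincar\'e's
inequality and local boundedness now give \eqref{e.osc}.

In $B(X,\rho_2)$ the coefficients have at most one flat interface. Tangential differentiation, and
the equation on either side, bound the derivatives of $v$ on both sides in the half ball, as in
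\cite{CKV}. Thus $\rho_2^i|\nabla^iv(X)|\lesssim\osc_{B(X,\rho_2)}v+\rho_2^2$, which concludes the
proof.
\end{proof}

Let $v$ be as in Lemma~\ref{l.point}, and let $W'$ be a Whitney cube that meets $W^{1/4}$. Its
period in the present coordinates is $p\sim\e_{W'}$. Put $\chi=\chi_0(\rho_1/p)$, where $\chi_0$ is
a fixed cut-off equal to $0$ on $[0,2]$ and to $1$ on $[4,\infty)$. On $W'\cap W^{1/4}$, define
$K_{W'}v=p\chi\phi^i(\cdot/p)\partial_iv$, and let $F_{W'}v$ be the sum of the first two terms on the
right of \eqref{e.2s}. Extend both by zero. If $\e_{W'}=0$, both are zero. For
$\varphi\in H^1_{\rm loc}(\Omega)$, \eqref{e.2s} gives
\begin{equation}\label{e.weak}
\int_{W'\cap W^{1/4}}(A-\bar A)\nabla v\cdot\nabla\varphi+\int A\nabla K_{W'}v\cdot\nabla\varphi
=\int F_{W'}v\cdot\nabla\varphi .
\end{equation}
By \eqref{e.corr} and Lemma~\ref{l.point},
\begin{equation}\label{e.KF}
|F_{W'}v|\lesssim m\theta_p,\qquad|K_{W'}v|\lesssim p^\alpha,\qquad
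|\nabla K_{W'}v|\lesssim m\bigl(1+\chi|\nabla\phi(\cdot/p)|\bigr).
\end{equation}
On a period cube that meets the support of $\chi$, the supremum of $m^2\theta_p$ is at most a
constant times the infimum of $m^2\theta_{2p}$. Averaging $|\nabla\phi|$ on these cubes and using
\eqref{e.layer}, we obtain
\begin{equation}\label{e.KF2}
\int|F_{W'}v|^2+\int_{W'\cap W^{1/4}}m\theta_p\,|\nabla(v+K_{W'}v)|\lesssim\Phi(\e_{W'}).
\end{equation}

\step3{Correction of the Green function near one cube.}

Let $\delta_W$ be the maximum of $\Phi(\e_{W'})$ over the cubes $W'$ that meet $W^{1/4}$. Given
$c_0>0$, we construct $\zeta_W\in H^1_0(W^{1/4})$ such that $|\zeta_W|\le c_0\bar G(X_W)$ and, for all
$\varphi\in H^1_{\rm loc}(\Omega)$,
\begin{equation}\label{e.zeta}
\Bigl|\int\bigl(A\nabla\zeta_W+\one_W(A-\bar A)\nabla\bar G\bigr)\cdot\nabla\varphi\Bigr|
\lesssim\delta_W\,\bar\omega(I_W)\Bigl(\ell_W^{1-N}\int_{W^{1/4}}|\nabla\varphi|^2\Bigr)^{1/2}.
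\end{equation}
The constant may depend on $c_0$. Use normalized coordinates and assume $\bar G(X_W)=1$, so that
$\bar\omega(I_W)\sim1$. Let $\e_0$ be a small constant, fixed below. If $\e_W=0$ or $\e_W\ge\e_0$,
then $\zeta_W=0$ works.

Otherwise, put $F=F_W\bar G$. Let $A'$ equal $A$ on $W^{1/4}$ and $\bar A$ elsewhere, and solve
\[
-\nabla\cdot A'\nabla z=\nabla\cdot F,\qquad z\in H^1_0(W^{1/2}).
\]
By \eqref{e.KF2}, $\|z\|_{H^1}\lesssim\Phi(\e_W)^{1/2}$. We improve this bound away from $W$ by
duality. Let $g\in C_c^\infty(W^{1/2})$ with $\|g\|_{C^n}\le1$, and let
$w,\bar w\in H^1_0(W^{1/2})$ solve $-\nabla\cdot A'\nabla w=g=-\nabla\cdot\bar A\nabla\bar w$. Set
$w^{2s}=\bar w+\sum_{W'}K_{W'}\bar w$. From \eqref{e.weak} and \eqref{e.KF2},
$\|\nabla(w-w^{2s})\|_{L^2}\lesssim\delta_W^{1/2}$. Using \eqref{e.KF} and \eqref{e.KF2} once more,
\begin{equation}\label{e.dual}
\Bigl|\int zg\Bigr|=\Bigl|\int F\cdot\nabla w\Bigr|
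\le\|F\|_{L^2}\|\nabla(w-w^{2s})\|_{L^2}+\int_W|F||\nabla w^{2s}|\lesssim\delta_W .
\end{equation}
The function $z$ is $A$-harmonic in $W^{1/4}\setminus\overline W$. For concentric balls
$B_a\subset B_b$ in this set, mollification at a scale $s<\frac{b-a}2$ and \eqref{e.dual} give
$\|z\|_{L^2(B_a)}\lesssim s\|\nabla z\|_{L^2(B_{a+s})}+s^{-n-d}\delta_W$. Take for $s$ a small
multiple of $b-a$. By Caccioppoli's inequality,
\[
\|z\|_{L^2(B_a)}\le\tfrac12\|z\|_{L^2(B_b)}+C(b-a)^{-n-d}\delta_W .
\]
The usual iteration over radii absorbs the first term on the right. Consequently
$\|z\|_{H^1(W^{1/6}\setminus W^{1/8})}\lesssim\delta_W$.

Let $\psi\in C_c^\infty(W^{1/6})$ equal $1$ on $W^{1/8}$, and put $\zeta_W=K_W\bar G+\psi z$. We may
assume that $\varphi$ has mean zero on $W^{1/4}$. By \eqref{e.weak} and the equation of $z$ tested
with $\psi\varphi$, the integral on the left of \eqref{e.zeta} equals
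\[
\int zA\nabla\psi\cdot\nabla\varphi-\int\varphi A\nabla z\cdot\nabla\psi .
\]
This proves \eqref{e.zeta}.

Finally, $|F|\lesssim\rho_2^{\alpha-1}$ implies $\int_{B_r}|F|^2\lesssim r^{d-2+2\alpha}$ for all
balls $B_r$. De Giorgi's theorem and Campanato's iteration then bound $z$ in a fixed H\"older space
on $W^{1/4}$. Since $\|z\|_{L^2}\lesssim\Phi(\e_0)^{1/2}$ and $|K_W\bar G|\lesssim\e_0^\alpha$, we
have $|\zeta_W|\le c_0$ if $\e_0$ is small enough.

\step4{The Carleson estimate.}

Set $\tilde G=\bar G+\sum_W\zeta_W$. The sets $W^{1/4}$ have bounded overlap, so Harnack's inequality
gives $\tilde G\sim\bar G$ if $c_0$ is small. Taking $\varphi=\zeta_W$ in \eqref{e.zeta}, and using
Caccioppoli's inequality for $\bar G$, we get
$\int_W|\nabla\tilde G|^2\lesssim\ell_W^{N-1}\bar G(X_W)^2$. If $\varphi$ has compact support in
$\Omega$, the sum over $W$ of the integrals on the left of \eqref{e.zeta} is
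$\int A\nabla\tilde G\cdot\nabla\varphi$, because $\bar G$ is $\bar A$-harmonic.

We conclude by an integration by parts in the spirit of \cite{KP,FP}. Let $u$ be $A$-harmonic with
$|u|\le1$. Fix a tent $T_R$ and $r\ll R$. Let $0\le\Psi\le1$ be supported in $T_{2R}\cap\{t>r\}$ and
equal to $1$ on $T_R\cap\{t>2r\}$, with $|\nabla\Psi|\lesssim R^{-1}+r^{-1}\one_{\{t<2r\}}$. Only
cubes in $T_{CR}$ occur below. The numbers $c_W=\ell_W\sup_{W^{1/4}}|\nabla\Psi|$ satisfy
$c_W\lesssim\ell_W/R+\one_{\{\ell_W\sim r\}}$. Summing generation by generation gives
$\sum_Wc_W\bar\omega(I_W)\lesssim\bar\omega(\Delta_R)$. Test the equation of $u$ with
$u\tilde G\Psi^2$:
\begin{multline*}
\mathcal I:=\int\tilde G\Psi^2A\nabla u\cdot\nabla u
=-\frac12\int A\nabla\tilde G\cdot\nabla(u^2\Psi^2)\\
+\int u^2\Psi A\nabla\tilde G\cdot\nabla\Psi-2\int u\tilde G\Psi A\nabla u\cdot\nabla\Psi .
\end{multline*}
Since $\int_W|\nabla u|^2\lesssim\ell_W^{N-1}$, the last two terms are
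$O(\sum_Wc_W\bar\omega(I_W))$. For the first one, use \eqref{e.zeta}, the bound
$|\nabla(u^2\Psi^2)|\le2\Psi|\nabla u|+2|\nabla\Psi|$, and Cauchy--Schwarz. This gives
\[
\mathcal I\lesssim\bar\omega(\Delta_R)
+\Bigl(\sum_{W\subset T_{CR}}\delta_W^2\,\bar\omega(I_W)\Bigr)^{1/2}\mathcal I^{1/2}.
\]
The family $(\delta_W^2)$ is Carleson by \eqref{e.cond}. By Proposition~\ref{p.known}(b),(c), it is
Carleson for $\bar\omega$. As $\mathcal I$ is finite, $\mathcal I\le C\bar\omega(\Delta_R)$. Letting
$r\to0$, we find that the family $\ell_W^{1-N}\int_W|\nabla u|^2$ is Carleson for $\bar\omega$. By (c)
it is Carleson, with a constant independent of $u$. This is \eqref{CME}.\qed

\section{Proof of Theorem~\ref{t.main}: necessity}\label{s.nec}

Step~1 reduces the proof to a lower bound that involves one cube at a time. Step~2 verifies it for
$\lambda>\lambda_*$, and Steps~3--5 for $\lambda\le\lambda_*$.

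We shall use the following stability property. Let $A_i,A_i'$ be uniformly elliptic sequences with
$A_i-A_i'\to0$ locally uniformly in $\Omega$. Normalize their Green functions to equal $1$ at a
fixed point. Then, for every cube $J\subset\R^N$ and locally uniformly in $X\in\Omega$,
\begin{equation}\label{e.stab}
G_i(X)-G_i'(X)\to0,\qquad\omega_i^X(J)-\omega_i'^X(J)\to0,\qquad\omega_i(J)-\omega_i'(J)\to0 .
\end{equation}
Indeed, along a subsequence both sequences $H$-converge to the same field \cite{JKO}. The Green
functions, and the solutions with a given datum in $C_c^\infty$, are locally equicontinuous and
locally bounded in $H^1$ up to the boundary. By uniqueness they converge to the corresponding
functions for the limit field, and their fluxes converge weakly. Hence the measures converge
weakly to the same limits. These limits do not charge $\partial J$, by doubling.

\step1{A criterion for the failure of $A_\infty$.}

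Let $\bar A$ be as in \eqref{e.A}, with ellipticity ratio $\lambda$. Fix an integer $n_0\ge1$, a unit
vector $e\perp e_1$, and two children $J,J'$ of $[0,1)^N$. In the normalized coordinates of a cube
$W$ of negative generation, set $p=p_W=\e_W/n_0$ and
\[
E_W=\sin(2\pi x_1/p+\vartheta_W)\,\one_W\,e\otimes e,\qquad
\cB_W(v,w)=\int E_W\nabla v\cdot\nabla w,
\]
where the phase $\vartheta_W$ is at our disposal. For small $\tau$, the field $\bar A_W+\tau E_W$ on
$W$ has the form required in \eqref{e.A}. Its columns are divergence free, so its correctors vanish
and its homogenized matrix is $\bar A_W$. Apply \eqref{e.weak}, \eqref{e.KF} and \eqref{e.layer} to
it, with one fixed small value of $\tau$. For $v,w$ that are $\bar A$-harmonic in $W^{1/2}$ we obtain
\begin{equation}\label{e.B}
\begin{aligned}
|\cB_W(v,\varphi)|&\lesssim\Phi(p)^{1/2}\|v\|_{L^2(W^{1/2})}\|\nabla\varphi\|_{L^2(W)},\\
|\cB_W(v,w)|&\lesssim\Phi(p)\|v\|_{L^2(W^{1/2})}\|w\|_{L^2(W^{1/2})}.
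\end{aligned}
\end{equation}
Still in normalized coordinates, let
\[
\bar w_W(X)=\frac{\bar\omega^X(J)}{\bar\omega(J)}-\frac{\bar\omega^X(J')}{\bar\omega(J')} .
\]
The number $\cB_W(\bar G,\bar w_W)$ does not depend on the normalization of $\bar G$.

\begin{lemma}\label{l.switch}
Let $\cS$ be a collection of cubes such that $(\Phi(\e_W)^2\one_{W\in\cS})$ is not Carleson. Assume
that, for some $c>0$,
\begin{equation}\label{e.lower}
|\cB_W(\bar G,\bar w_W)|\ge c\,\Phi(p_W)\qquad\text{for all }W\in\cS .
\end{equation}
Then for every small $\tau>0$ there is $\cS'\subset\cS$ such that
$\bar A+\tau\sum_{W\in\cS'}E_W$ does not satisfy the Carleson estimate.
\end{lemma}

\begin{proof}
Split $\cS$ according to the residues of $(k,j)$ modulo a large integer $M'$, and replace it by a
class on which the Carleson condition still fails. For $\xi\in\{0,1\}^{\cS}$, let
$A^\xi=\bar A+\tau\sum\xi_WE_W$, with measure $\omega_\xi$. Put
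$H_W(\xi)=\log(\omega_\xi(J)/\omega_\xi(J'))$, in the normalized coordinates of $W$. We claim that
if $\xi,\xi'$ differ only at $W$, then
\begin{equation}\label{e.flip}
|H_W(\xi')-H_W(\xi)|\ge\tfrac c8\,\tau\,\Phi(p_W).
\end{equation}

Say $\xi_W=0$, and write $A=A^\xi$, $A'=A+\tau E_W$. Let $G,\omega,w_W$ be associated with $A$, and
normalize $G(X_W)=\bar G(X_W)=1$. Then $\omega(J)\sim\omega(J')\sim1$. In normalized coordinates,
$A=\bar A$ on any given compact subset of $\Omega$ once $M'$ is large. By \eqref{e.stab}, $G-\bar G$
and $w_W-\bar w_W$ are then small on $W^{1/2}$, uniformly in $W$, $\xi$ and small $\tau$. By
\eqref{e.B}, we can fix $M'$ so that $|\cB_W(G,w_W)|\ge\frac c2\Phi(p)$.

Let $z$ be the finite-energy solution of $-\nabla\cdot A'\nabla z=\tau\nabla\cdot E_W\nabla G$ with
zero trace. By \eqref{e.B}, $\|\nabla z\|_{L^2}\lesssim\tau\Phi(p)^{1/2}$. The function $G'=G+z$ is
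$A'$-harmonic and $z$ tends to zero at infinity, so $G'>0$ by the maximum principle. Thus $G'$ is a
Green function for $A'$. Let $\omega'$ be its measure. The field
\[
A'\nabla G'-A\nabla G=A\nabla z+\tau E_W\nabla G'
\]
is square integrable and divergence free. In the formula for $\int\varphi\,d(\omega'-\omega)$ we may
therefore replace $\varphi$ by the $A$-harmonic function $u_\varphi$ with the same trace. Since
$\int A\nabla z\cdot\nabla u_\varphi=0$, we get
$\int\varphi\,d(\omega'-\omega)=-\tau\cB_W(G',u_\varphi)$. By bounded convergence, this extends to the
data $\one_J$ and $\one_{J'}$. By \eqref{e.B}, both ratios in the next formula are
$1+O(\tau\Phi(p))$, and
\[
\frac{\omega'(J)}{\omega(J)}-\frac{\omega'(J')}{\omega(J')}
=-\tau\cB_W(G+z,w_W)=-\tau\cB_W(G,w_W)+O(\tau^2\Phi(p)).
\]
Taking logarithms proves \eqref{e.flip} for small $\tau$.

Suppose that every $A^\xi$ satisfies the Carleson estimate. By Proposition~\ref{p.known}(b),(d), the
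sets
\[
\Xi_i=\Bigl\{\xi:\ \sum_{W\in\cS,\,W\subset T_R(x)}H_W(\xi)^2\ell_W^N\le iR^N\ \text{ for all }x,R\Bigr\},
\qquad i\ge1,
\]
cover $\{0,1\}^{\cS}$. They are closed by \eqref{e.stab}. By Baire's theorem, one of them contains
all $\xi$ with prescribed values on some finite set $\cS_0$. Choose the other coordinates
independently and uniformly. By \eqref{e.flip}, the expectation of $H_W^2$ is at least
$(c\tau\Phi(p_W)/16)^2$ for $W\notin\cS_0$. Since $\Phi(p_W)\ge\Phi(\e_W)/n_0$, the family
$(\Phi(\e_W)^2\one_{W\in\cS})$ is Carleson, a contradiction.
\end{proof}

\step2{The case $\lambda>\lambda_*$.}

Take $\bar A=\Id$, $\bar G=t$, $e=e_d$, $J'=[0,\frac12)^N$ and $J=J'+\frac12e_1$. Let $h(x_1)$ be the
integral of $\partial_t\bar w_W$ over the section of $W$ with first coordinate $x_1$. It is smooth
and independent of $W$, and $h(\frac12)=0$ by symmetry. If $P_t$ denotes the Poisson kernel, then
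\[
\partial_t\bar w_W(x,t)=-2^N\int_{J'}\int_0^{1/2}\partial_t\partial_1P_t(x-y-se_1)\,ds\,dy .
\]
The function $\partial_t\partial_1P_t(\xi)$ has the sign of $\xi_1((N+2)t^2-|\xi|^2)$. On the face
$x_1=-\frac12$ of $W$, the argument $\xi$ above has $\xi_1<0$ and $|\xi|^2\le N+\frac54$, while
$t\ge1$. Hence $h(-\frac12)\ne0$. With a suitable phase, two integrations by parts give
\[
\cB_W(t,\bar w_W)=\int_{-1/2}^{1/2}\sin\bigl(2\pi(x_1+\tfrac12)/p\bigr)h(x_1)\,dx_1
=\frac p{2\pi}h(-\tfrac12)+O(p^2).
\]
For large $n_0$, \eqref{e.lower} thus holds on all cubes of negative generation, and
Lemma~\ref{l.switch} proves (ii) in this case.

\step3{A control problem on the Whitney cubes.}

From now on $\lambda\le\lambda_*$, so that $\beta=\gamma\le\frac12$. We first construct $\bar A$ for
$N=2$. Fix an even integer $M\ge8$ and a residue class $(k_0,j_0)$ modulo $M$. The cubes $W_{kj}$
with $k<0$ and $(k,j)\equiv(k_0,j_0)$ are called \emph{sites}. In the normalized coordinates of a
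site, put $y=(\frac12-x_1,\frac12-x_2)$ and
\begin{gather*}
V=\{|y|_\infty<1,\ 1<t<2\},\qquad V_0=\{|y|_\infty<\tfrac18,\ \tfrac14<t<\tfrac12\},\\
V^*=\{|x|_\infty<2,\ \tfrac12<t<\tfrac52\}.
\end{gather*}
Up to boundaries, $V$ consists of four Whitney cubes around the edge $\{y=0\}$, the site is the one
where $y_1,y_2>0$, and $V_0$ is a Whitney cube. The set $V^*$ contains $V\cup W^{1/2}$.

Let $\|f\|_*=\sup_W(\fint_W|f|^2)^{1/2}$, and let $\cY$ be the space of functions with
$\|f\|_*<\infty$ that vanish for $t\ge1$. Let $\cG$ be the Dirichlet Green operator of $-\Delta$ in
$\R^3_+$. Only the constants written $C_M$ may depend on $M$.

\begin{lemma}\label{l.control}
There are linear operators $\cU,S$ on $\cY$ such that $-\Delta\cU f=f+Sf$ and
\[
\|Sf\|_{L^\infty}+\|t^{-1}\nabla\cU f\|_*+\|\nabla^2\cU f\|_*\le C_M\|f\|_* .
\]
The function $Sf$ is constant on each Whitney cube, and it vanishes outside the negative
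generations $k\equiv k_0+M/2$. If $f$ is supported in the union over all sites of the sets
$V\cup V_0$, then at each site
\begin{equation}\label{e.local}
\bigl|\nabla_x^2\bigl(\cU f-\cG(f\one_{V\cup V_0})\bigr)\bigr|\lesssim M^{-1}\|f\|_*
\qquad\text{on }V^* .
\end{equation}
\end{lemma}

\begin{proof}
We sweep the source downwards by balayage, cancel most of it by a piecewise constant function, and
sweep the remainder further down. Assume $\|f\|_*=1$. For $n\in\Z$, put
\[
\Lambda=2^{M/2},\qquad\ell_n=2^{k_0-nM},\qquad h_n=\ell_n/\Lambda,\qquad\Gamma_n=\{h_n\le t<2h_n\},
\]
and $f_n=f\one_{\{4h_n\le t<4h_{n-1}\}}$. Note that $h_{n-1}=\Lambda\ell_n$. For $t\ge4h_n$, define a
kernel $k_{n,t}$ on $\R^2$ and an operator $R_n$ by
\[
\widehat{k_{n,t}}(\xi)=\frac{|\xi|e^{-(t-h_n)|\xi|}}{1-e^{-h_n|\xi|}},\qquad
R_n\varphi=\int_{4h_n}^{4h_{n-1}}k_{n,t}*\varphi(\cdot,t)\,dt .
\]
The kernel is chosen so that
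\begin{equation}\label{e.sweep}
\int_{h_n}^{2h_n}P_s*k_{n,t}\,ds=P_t .
\end{equation}
The function $h_n\widehat{k_{n,t}}(\xi/t)$ is smooth as a function of $|\xi|\in[0,\infty)$, with
exponentially decaying derivatives, uniformly in $h_n/t\le\frac14$. The standard bound for such
multipliers gives $|\nabla^ik_{n,t}(x)|\lesssim h_n^{-1}t^{-2-i}(1+|x|/t)^{-3}$. If
$\|\varphi\|_*\le1$ and $\varphi$ is supported in one generation, of side $\ell$, it follows that
\begin{equation}\label{e.R}
|\nabla^iR_n\varphi|\lesssim h_n^{-1}\ell^{1-i}\quad(i=0,1,2),\qquad\text{and also}\quad
|\cG\varphi|\lesssim\ell^2 .
\end{equation}
The last bound uses Cauchy--Schwarz on the cubes near the pole, and Harnack's inequality and
$\cG\one_{\{\ell\le t<2\ell\}}\lesssim\ell^2$ on the others.

Let $\Pi_n$ replace a function, on each square $I_W$ of side $h_n$, by its value at the center.
Define recursively
\[
g_n=R_n(f_n+r_{n-1}\one_{\Gamma_{n-1}}),\qquad r_n=g_n-\Pi_ng_n ,
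\]
starting from $g_n=r_n=0$ when $4h_n\ge1$. With $\nu=2^M$, the formula for the symbol gives
\[
R_n(r\one_{\Gamma_{n-1}})=\sum_{i=\nu-1}^{2\nu-2}P_{ih_n}*r .
\]
Each directional derivative of $P_t$ has $L^1$ norm $2/(\pi t)$, and a point of a square is within
$h_n/\sqrt2$ of its center. Therefore
\[
\|r_n\|_\infty\le\frac{\sqrt2}\pi\frac\nu{\nu-1}\|r_{n-1}\|_\infty+h_n\|\nabla R_nf_n\|_\infty
\le\tfrac12\|r_{n-1}\|_\infty+h_n\|\nabla R_nf_n\|_\infty .
\]
By \eqref{e.R}, $r_n$ and $g_n$ are bounded by $C_M$. Set
\[
Sf=-\sum_n(\Pi_ng_n)\one_{\Gamma_n},\qquad\cU f=\sum_nU_n,\qquad
U_n=\cG\bigl(f_n+r_{n-1}\one_{\Gamma_{n-1}}-g_n\one_{\Gamma_n}\bigr).
\]
The function $U_n$ is harmonic for $t<h_n$. Its trace vanishes, and so does its normal derivative,
by \eqref{e.sweep}. Hence $U_n=0$ for $t<h_n$. Since $|U_n|\le C_Mh_n^2$, the series converges and
$|\cU f|\le C_Mt^2$. By construction $-\Delta\cU f=f+Sf$, and interior $H^2$ estimates give the
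stated bounds.

Now let $f$ be supported in the sets $V\cup V_0$. Then $f_n$ occupies two generations, of sides
comparable to $\ell_n$. The recursion and \eqref{e.R} give, uniformly in $M$,
\[
|r_n|\lesssim1,\qquad|g_n|\lesssim\Lambda^2,\qquad|\nabla^2g_n|\lesssim\Lambda\ell_n^{-2},\qquad
|U_n|\lesssim h_{n-1}^2 .
\]
Consider a site of side $\ell_n$. The functions $U_{n'}$ with $n'<n$ vanish on $V^*$. The other
contributions to \eqref{e.local} are bounded as follows.
\begin{itemize}
\item The sum $\sum_{n'>n}U_{n'}$ is $O(h_n^2)$ and harmonic for $t>4h_n$. It contributes
$O(\Lambda^{-2})$.
\item The function $\cG(r_{n-1}\one_{\Gamma_{n-1}})$ is $O(h_{n-1}^2)$, is harmonic for $t<h_{n-1}$,
and vanishes at $t=0$. Its horizontal Hessian is $O(t/h_{n-1})=O(\Lambda^{-1})$.
\item We have $\nabla_x^2\cG(g_n\one_{\Gamma_n})=\cG(\nabla^2g_n\one_{\Gamma_n})
=O(h_n^2\Lambda\ell_n^{-2})=O(\Lambda^{-1})$.
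\item The potential of the other sites of side $\ell_n$ is harmonic near $V^*$, where it is
$O(\ell_n^2\sum_{j\in\Z^2\setminus\{0\}}(M|j|)^{-3})$. It contributes $O(M^{-3})$.
\end{itemize}
This proves \eqref{e.local}.
\end{proof}

\step4{Construction of $\bar A$.}

Let $\kappa=\frac{1-\lambda}{1+\lambda}$. We build $\bar A$ with eigenvalues in
$[1-\kappa,1+\kappa]$; division by $1+\kappa$ then gives the bounds of the theorem. At each site, put
\[
D=\kappa\operatorname{sgn}(y_1y_2)\one_V\operatorname{diag}(1,1,0),\qquad F^0=(e_1+e_2)\one_{V_0}.
\]
We use the same letters for the sums over all sites. The \emph{model} has a single site, in
normalized coordinates. Its field is $A_0=\Id+D$, and we let $z_0$ be the finite-energy solution of
$-\nabla\cdot A_0\nabla z_0=\nabla\cdot F^0$ with zero trace.

The Green function of $\Id+D$ is $t$, which has no singularity at the edges. We create one by a
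small forcing $\eta F^0$, and compensate its effect at the boundary with Lemma~\ref{l.control}. Let
$\cU,S$ act on vector fields componentwise, and put $ZF=\nabla\cdot\cU F$. Then
$\nabla ZF+F+SF$ is divergence free. For $b\in\R^3$, let
$\Sigma(b)=b\otimes e_3+e_3\otimes b-b_3\,e_3\otimes e_3$, so that $\Sigma(b)e_3=b$. We shall solve
\begin{equation}\label{e.fix}
F=\eta F^0+D\nabla ZF+\Sigma(SF+\eta F^0)\nabla ZF,\qquad F\in\cY^3 .
\end{equation}

Let $\cY_0\subset\cY^3$ consist of the horizontal fields supported in the sets $V\cup V_0$. We norm
it by the supremum over sites of the $L^2(V\cup V_0)$ norm in normalized coordinates. The operator
$\mathcal T=D\nabla Z$ is bounded from $\cY^3$ to $\cY_0$. For a horizontal field $F$ of compact
support, $\nabla\cdot\cG F=\cG\nabla\cdot F$, and the gradient of this function has $L^2$ norm at
most $\|F\|_{L^2}$. By \eqref{e.local}, the restriction of $\mathcal T$ to $\cY_0$ is within $O(1/M)$
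of the operator that acts at each site separately by $F\mapsto D\nabla\cG\nabla\cdot F$. The latter
has norm at most $\kappa<1$. For large $M$, the Neumann series therefore inverts $1-\mathcal T$ on
$\cY^3$.

The last term of \eqref{e.fix} is a bounded quadratic expression in $(F,\eta)$. For $\eta>0$ small
depending on $M$, the contraction principle gives a solution
\[
F=\eta(1-\mathcal T)^{-1}F^0+O(C_M\eta^2).
\]
At each site, $(1-\mathcal T)^{-1}F^0$ is within $O(1/M)$ of the solution of the single-site
equation, which is $F^0+D\nabla z_0$. Also $z_0=\cG\nabla\cdot(F^0+D\nabla z_0)$ in the model. Put
$z=ZF$, and divide it by $\ell_W$ when passing to normalized coordinates. Then \eqref{e.local}
gives, at each site,
\begin{equation}\label{e.close}
\|\nabla_x(\eta^{-1}z-z_0)\|_{L^2(V^*)}\lesssim M^{-1}+C_M\eta .
\end{equation}

Define
\[
\bar A=\Id+D+\Sigma(SF+\eta F^0).
\]
This field is constant on Whitney cubes and equals $\Id$ for $t\ge1$. Its last term is
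$O(C_M\eta)$ and vanishes on the sets $V^*$. Thus its eigenvalues lie in $[1-\kappa,1+\kappa]$, and
$\bar A=A_0$ on $V^*$ at each site. By \eqref{e.fix},
\[
\bar A\nabla(t+z)=e_3+\nabla z+F+SF
\]
is divergence free. In other words, $-\nabla\cdot\bar A\nabla z=\nabla\cdot(SF+\eta F^0)$. Since
$\|z/t\|_*\le C_M\eta$, local boundedness gives $|z|\le C_M\eta t$. For small $\eta$, the Green
function is therefore $\bar G=t+z\sim t$. By Proposition~\ref{p.known}, $\bar\omega$ is comparable
to Lebesgue measure, and $\bar A$ satisfies the Carleson estimate.

For $N>2$, extend $\bar A$ and $A_0$ by the identity in the additional directions, and take
everything independent of $x_3,\dots,x_N$. The conclusions above persist, the sites being the cubes
with $k<0$ and $(k,j_1,j_2)\equiv(k_0,j_0)$.

\step5{The lower bound at an edge, and conclusion.}

Take $e=e_2$, $J=[0,\frac12)^N$ and $J'=J+\frac12(e_1+e_2)$. Choose the phase so that the sine in
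$E_W$ is $\sin(2\pi y_1/p)$. Let $w_0$ be the function $\bar w_W$ of the model $A_0$, whose Green
function is $t$. We claim that
\begin{equation}\label{e.model}
\liminf_{p\to0}\frac{\cB_W(z_0,w_0)}{\Phi(p)}>0 .
\end{equation}
Below, $\partial_1,\partial_2$ are derivatives in $y$, and $X''=(x_3,\dots,x_N,t)$.

The reflection $(y_1,y_2)\mapsto(-y_2,-y_1)$ preserves $A_0$. The source $\nabla\cdot F^0$ and the
datum $\one_J-\one_{J'}$ are odd under it, and nonnegative where $y_1+y_2>0$. Hence $z_0$ and $w_0$
vanish on $\{y_1+y_2=0\}$ and are positive on the side $y_1+y_2>0$. We compare them with the
checkerboard solution \cite{Kellogg}. In polar coordinates it is $\Theta=|y|^\gamma\psi(\vartheta)$,
where $\psi$ is symmetric about $\frac\pi4$ and
\[
\psi=\cos\gamma(\vartheta-\tfrac\pi4)\ \text{ on }[0,\tfrac\pi2],\qquad
\psi=\cot(\tfrac{\gamma\pi}4)\sin\gamma(\vartheta+\tfrac\pi4)\ \text{ on }[-\tfrac\pi4,0].
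\]
The transmission condition is $\tan^2(\gamma\pi/4)=\frac{1-\kappa}{1+\kappa}=\lambda$, which holds by
the definition of $\gamma$. So $\Theta$ is a positive solution in $V\cap\{y_1+y_2>0\}$ that vanishes
on the same hyperplane. By the boundary Harnack principle (Proposition~\ref{p.known}(a)),
$z_0/\Theta$ and $w_0/\Theta$ have positive continuous limits $c_1(X'')$ and $c_2(X'')$ as $y\to0$,
locally uniformly for $1<t<2$.

For small $r>0$, let $Q_r$ be the set of $X''\in(-\frac12,\frac12)^{N-2}\times(1,2)$ whose
coordinates are all at distance at least $r$ from $\frac14\Z$. On $W$, set
\[
f=\partial_2z_0\,\partial_2w_0-c_1c_2\one_{Q_r}(X'')\,(\partial_2\Theta)^2,\qquad
f^\sharp=|f|+\rho_2|\partial_1f| .
\]
Split $f=(1-\chi)f+\chi f$ with $\chi=\chi_0(\rho_1/p)$, and integrate the second term by parts in
$y_1$. This gives
\begin{equation}\label{e.ibp}
\Bigl|\int_W\sin(2\pi y_1/p)f\Bigr|\lesssim\int_Wf^\sharp\theta_p .
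\end{equation}
On $\{\rho_3<r\}$ we have $X''\notin Q_r$, so $f^\sharp\lesssim m^2$ by Lemma~\ref{l.point}. On
$\{\rho_3\ge r\}$ we have $f^\sharp=o(\rho_2^{2\gamma-2})$ uniformly as $\rho_2\to0$. To see this,
distinguish two kinds of codimension-two faces of the grid.
\begin{itemize}
\item Near the edge $\{y=0\}$ we have $X''\in Q_r$. As $s\to0$, the functions
$s^{-\gamma}z_0(sy,X'')$ converge to $c_1\Theta$ uniformly for $X''\in Q_r$ and $y$ in the quarter
annulus $\{y_1,y_2>0,\ \frac12<|y|<2\}$. They are bounded in $C^3$ there by Lemma~\ref{l.point}, so
the convergence holds in $C^2$ with respect to $y$. The same is true for $w_0$.
\item Near any other face, the second term of $f$ and its derivative $\partial_1$ are bounded. If
the four adjacent quadrants lie in $V$, the planar field $B$ depends on at most one variable, and
\eqref{e.decay} holds with $\mu=1$. Otherwise $B=\Id$ on one quadrant, and Lemma~\ref{l.plane} gives
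$\mu>\gamma$. In both cases the proof of Lemma~\ref{l.point} applies with an exponent in
$(\gamma,1)$ in place of $\beta$.
\end{itemize}
On $\{\rho_3\ge r,\ \rho_2\ge s\}$, with $s>0$ fixed, $f^\sharp$ is bounded. This region contributes
$O(p)=o(\Phi(p))$ to \eqref{e.ibp}. Altogether, \eqref{e.layer} yields
\begin{equation}\label{e.rem}
\limsup_{p\to0}\frac1{\Phi(p)}\Bigl|\int_W\sin(2\pi y_1/p)f\Bigr|\lesssim r^\alpha .
\end{equation}

For the main term, put $h(s)=\int_0^1(\partial_2\Theta)^2(s,y_2)\,dy_2$. In the first quadrant,
\[
\partial_2\Theta=\gamma|y|^{\gamma-1}\sin\bigl((1-\gamma)\vartheta+\tfrac{\gamma\pi}4\bigr)
\sim|y|^{\gamma-1}.
\]
By homogeneity, $-sh'(s)=(1-2\gamma)h(s)+(\partial_2\Theta)^2(s,1)$. Hence
$-h'(s)\gtrsim s^{2\gamma-2}$ on $(0,1)$, by the first term if $\gamma<\frac12$ and by the second if
$\gamma=\frac12$. An integration by parts, whose boundary term is nonnegative, gives for small $p$
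\[
\int_0^1\sin(2\pi s/p)h(s)\,ds\ge\frac p{2\pi}\int_0^1\bigl(1-\cos(2\pi s/p)\bigr)(-h'(s))\,ds
\gtrsim\Phi(p).
\]
The integral $\int_{Q_r}c_1c_2$ is positive and increases as $r$ decreases. Together with
\eqref{e.rem} for small $r$, this proves \eqref{e.model}. Fix $n_0$ and $c>0$ such that
$\cB_W(z_0,w_0)\ge2c\,\Phi(p)$ for all $p\le1/n_0$.

We now transfer this bound to $\bar A$. At a site, $v=\eta^{-1}\bar G-z_0$ is $A_0$-harmonic in
$W^{1/2}$, that is, $\partial_t^2v=-\nabla_x\cdot A_0\nabla_xv$. Test this equation with a fixed
function of $x$ of integral one. The corresponding average of $v$ has its second derivative in $t$
bounded in $L^2$ by $C\|\nabla_xv\|_{L^2(W^{1/2})}$. By Poincar\'e's inequality and \eqref{e.close},
$v$ is within $O(M^{-1}+C_M\eta)$ of an affine function of $t$ in $L^2(W^{1/2})$. Such a function is
$A_0$-harmonic and does not contribute to $\cB_W$, because $e=e_2$.

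Let $M\to\infty$, with $\eta=\eta(M)$ so small that $C_M\eta\to0$. In the normalized coordinates of
any site, $\bar A-A_0\to0$ locally uniformly and $\bar G/t\to1$. By \eqref{e.stab},
$\bar w_W\to w_0$ on $W^{1/2}$, uniformly over all sites and residue classes. By \eqref{e.B}, we can
thus fix $M$ and $\eta$ such that, for every residue class,
\[
\cB_W(\bar G,\bar w_W)\ge c\,\eta\,\Phi(p_W)\qquad\text{at all sites.}
\]
The $M^3$ residue classes cover the cubes of negative generation. If \eqref{e.cond} fails, it fails
on the sites of one class. Applying Lemma~\ref{l.switch} to the field $\bar A$ built for this class
completes the proof.\qed

\section{Proof of Corollary~\ref{c.main}}

The last assertion was proved in Step~2 of Section~\ref{s.nec}. For the first one, observe that
$\gamma$ enters Section~\ref{s.suff} only through \eqref{e.decay}. Suppose that the planar fields $B$
arising in $W^{1/2}$ satisfy \eqref{e.decay} with a fixed $\mu>\frac12$. We can then take
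$\beta=\min(\mu,\frac{1+\alpha}2)>\frac12$, and \eqref{e.zeta} holds with $\Phi(\e)=\e$.

If $\bar A$ depends only on $t$, the Lipschitz estimate for laminates \cite{CKV} gives $\mu=1$.

Let $\bar A$ satisfy the DKP condition. If $\osc_{W^{1/2}}\bar A$ is below a small constant,
comparison with constant coefficients gives $\mu=\frac34$. The other cubes form a Carleson
collection by the DKP condition. For them we take $\zeta_W=0$, so that \eqref{e.zeta} holds with
$\delta_W=1$. The family $(\delta_W^2)$ remains Carleson, which is all that Step~4 requires.

Finally, let $N=1$ and let $\bar A$ be scalar. The vertical sides of cubes of consecutive
generations are never aligned, so each $B$ is constant on a half-plane. In the proof of
Lemma~\ref{l.plane}, all four arcs have length $\pi/2$. Thus $\mathbb T$ is the union of three
half-open arcs of length at most $\pi$ on which $a$ is constant. On such an arc, the zeros of
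$Y_1Y_2$ are $\pi/(2\mu)$ apart. If $\mu\le\frac12$, there are at most three zeros on $\mathbb T$,
whereas a full turn of $Y$ requires four. Hence $\mu>\frac12$, and the bound is uniform by
compactness of the range of conductivities.\qed

\end{document}
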